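\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}
\DeclareMathAlphabet\mathbfcal{OMS}{cmsy}{b}{n}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tail}{\mathcal{T}}
\newcommand{\ltail}{\mathcal{T}_{\mathrm{loc}}}
\newcommand{\vdist}{\mathbfcal{D}}
\newcommand{\ex}[1]{\mathrm{ex}(#1)}
\newcommand{\iv}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bS}{\boldsymbol{S}}
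\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\blam}{\boldsymbol{\lambda}}

\begin{document}

\title[The Zero-One Law for VMCs, Corrected]{The Zero-One Law for Virtual Markov Chains:\\ A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A virtual Markov chain (VMC) consists of Markov chains $X_N$ on $\{0,\ldots,N\}$, coupled so that erasing the state $N+1$ turns $X_{N+1}$ into $X_N$.
Jaffe's zero-one law asserts that $\bigcap_N\sigma(X_N,X_{N+1},\ldots)$ is trivial exactly when the numbers of visits to the states are non-random and certain distributions are extreme.
We show that these conditions are necessary but not sufficient, so that the law is false as stated.
An argument of a few lines shows that this $\sigma$-algebra is trivial if and only if the VMC is deterministic.
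We then prove that Jaffe's conditions, unchanged, characterize the triviality of a smaller tail $\sigma$-algebra, for every VMC.
The tools are the strong Markov property and backwards martingale convergence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Evans and Jaffe \cite{EJ} defined \textit{virtual Markov chains (VMCs)} as a Markovian counterpart of virtual permutations.
A VMC $\bX=\{X_N\}_{N\in\N}$ has one Markov chain (MC) $X_N$ on $\{0,\ldots,N\}$ at each \textit{level} $N$, and the path of $X_N$ is that of $X_{N+1}$ with the state $N+1$ erased.
Its \textit{tail $\sigma$-algebra} is
\begin{equation*}
\tail(\bX):=\bigcap_{N\in\N}\sigma(X_N,X_{N+1},\ldots).
\end{equation*}
The law of $\bX$ is described by its initial distributions $\bnu=\{\nu_N\}_{N\in\N}$ and its transition matrices $\bK=\{K_N\}_{N\in\N}$.
Both $\bnu$ and the ``rows'' $\bK(a,\cdot)$ belong to a convex set $\vdist(\bK)$, defined in Section~\ref{sec:background}.
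The main theorem of Jaffe \cite[Theorem~5.3]{Jaffe} states that $\tail(\bX)$ is trivial if and only if
\begin{enumerate}
\item[(i)] $\bnu$ is extreme in $\vdist(\bK)$,
\item[(ii)] $\bK(a,\cdot)$ is extreme in $\vdist(\bK)$ for every infinitely-visited or once-visited state $a$, and
\item[(iii)] no state is randomly-visited.
\end{enumerate}

This statement cannot be proved at full strength, because \emph{its ``if'' direction is false}.
Each level of a VMC determines all lower levels, so nothing is forgotten in passing to $\tail(\bX)$.
For instance, there is a VMC in which $X_N$ is an i.i.d.\ uniform sequence in $\{1,\ldots,N\}$ for each $N\ge1$.
It satisfies (i)--(iii), yet $\{X_2(0)=1\}$ is a tail event of probability $1/2$ (Examples~\ref{ex:clique} and~\ref{ex:counter}).
This VMC is irreducible, so it also refutes \cite[Theorems~A and~5.4]{Jaffe}.

The same observation gives the correct criterion, and with it a very short proof of the ``only if'' direction (Theorem~\ref{thm:tail} below).

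\begin{introthm}\label{thm:A}
Every VMC has $\tail(\bX)=\sigma(\bX)$.
This $\sigma$-algebra is trivial if and only if, at every level, the initial distribution and the rows of all states visited with positive probability are point masses.
In that case \textup{(i)--(iii)} hold.
\end{introthm}

It remains to say what (i)--(iii) do characterize.
Let $\F_{A,N}$ be the $\sigma$-algebra that records, at all levels from $N$ on, the initial state and the state following each visit to each of $1,\ldots,A$.
We will see that $\tail(\bX)=\bigcap_N\bigvee_A\F_{A,N}$.
Taking the two operations in the other order defines the \textit{local tail $\sigma$-algebra}
\begin{equation}\label{eqn:local}
\ltail(\bX):=\bigvee_{A\ge1}\bigcap_{N\in\N}\F_{A,N}.
\end{equation}
For this $\sigma$-algebra the zero-one law holds with no added hypothesis (Theorem~\ref{thm:local} below).

\begin{introthm}\label{thm:B}
For every VMC, $\ltail(\bX)$ is trivial if and only if \textup{(i)--(iii)} hold.
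\end{introthm}

The proof of Theorem~\ref{thm:A} needs only the definitions.
For Theorem~\ref{thm:B} we keep the central idea of \cite{Jaffe}, which is to follow a single step of the VMC through all levels, producing a \textit{staircase MC (SMC)}.
We shorten the argument by using only the backwards transitions of SMCs and by testing extremality directly on their marginals.
This removes the forward transition formula, the affine homeomorphism between laws and marginals, and the appeal to the theory of Gibbs measures and simplices.
The error in \cite{Jaffe} is the claim that all these SMCs are independent.
Example~\ref{ex:dependent} disproves the claim, and Proposition~\ref{prop:independence} replaces it.

Several other ingredients are classical.
The equivalence of extremality and tail triviality for Markov processes is found in Dynkin \cite{Dynkin}; see also Preston \cite{Preston}.
Proposition~\ref{prop:extreme} is a special case, and we prove it in full by the standard conditioning and martingale arguments.
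The encoding of a single chain by the successors of its visits is well known; see Fortini, Ladelli, Petris, and Regazzini \cite{FLPR}.
The exchange of joins and intersections of $\sigma$-algebras is the subject of von Weizs\"acker \cite{vW}.
We know of no other proof of the statement in \cite{Jaffe}, and of no earlier correction.

Section~\ref{sec:background} gives the definitions, after which the proof of Theorem~\ref{thm:tail} can be read at once.
Section~\ref{sec:SMC} treats one SMC, Section~\ref{sec:decomp} treats the family of SMCs inside a VMC, and Section~\ref{sec:ZOL} proves the two theorems.
Each of these sections ends with examples.

\section{Background}\label{sec:background}

We follow the notation of \cite{Jaffe}.
Thus $\N=\{0,1,\ldots\}$ and $\iv{a}{b}=\{a,\ldots,b\}$.
A $\sigma$-algebra is \textit{trivial} if each of its events has probability $0$ or $1$.

\subsection{Virtual Markov Chains}

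A \textit{path} is a sequence in $\N$ that stays at $0$ once it gets there.
The map $P_N$ deletes from a path all entries larger than $N$, and appends zeros if only finitely many entries remain.
A \textit{VMC} is a sequence $\bX=\{X_N\}_{N\in\N}$ of random paths on one probability space such that $X_N$ is a MC on $\iv0N$ and $X_N=P_N(X_{N+1})$.
Since $P_N\circ P_M=P_N$ for $N\le M$, we have
\begin{equation}\label{eqn:projective}
X_N=P_N(X_M)\qquad\text{for all }N\le M.
\end{equation}

Let $\bK=\{K_N\}_{N\in\N}$, where $K_N$ is a stochastic matrix on $\iv0N$ with $K_N(0,0)=1$.
Let $\pi_N$ be the law of the first state in $\iv0N$ reached by a $K_{N+1}$-chain started at $N+1$, with $\pi_N:=\delta_0$ if $N+1$ is absorbing.
Define a stochastic matrix $\Pi_N$ from $\iv0{N+1}$ to $\iv0N$ by
\begin{equation*}
\Pi_N(b,\cdot):=\delta_b\quad\text{for }b\le N,\qquad \Pi_N(N+1,\cdot):=\pi_N.
\end{equation*}
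One calls $\bK$ a \textit{virtual transition matrix (VTM)} if $K_N(a,\cdot)=K_{N+1}(a,\cdot)\Pi_N$ whenever $a\le N$.
The set $\vdist(\bK)$ consists of the sequences $\bmu=\{\mu_N\}_{N\in\N}$, with $\mu_N$ a probability measure on $\iv0N$, such that
\begin{equation}\label{eqn:compatible}
\mu_N=\mu_{N+1}\Pi_N
\end{equation}
for all $N$.
Throughout, $\bX$ is a VMC \textit{represented by} $(\bnu,\bK)$.
This means that $\bK$ is a VTM, that $\bnu\in\vdist(\bK)$, and that $X_N$ has initial distribution $\nu_N$ and transition matrix $K_N$.
This is the setting of \cite[Theorem~5.3]{Jaffe}, and every VMC has such a representation \cite[Theorem~3.22]{EJ}.

For $a\ge1$, let $V^a$ be the number of visits of $X_N$ to $a$.
By \eqref{eqn:projective} it is the same for all $N\ge a$.
The state $a$ is \textit{never-visited}, \textit{once-visited}, or \textit{infinitely-visited} if $V^a$ is almost surely $0$, $1$, or $\infty$, respectively, and it is \textit{randomly-visited} otherwise.
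The strong Markov property gives $\P(V^a>k)=qp^k$ for $k\in\N$, where $q$ and $p$ are the probabilities of hitting and of returning to $a$.
If $V^a$ is almost surely constant, then $q,qp\in\{0,1\}$, so the constant is $0$, $1$, or $\infty$.
Therefore
\begin{equation}\label{eqn:iii}
\text{(iii) holds if and only if every $V^a$ is almost surely constant.}
\end{equation}
We read (ii) and (iii) for $a\ge1$ only.
They impose nothing at $a=0$, since $X_0$ visits $0$ infinitely often and the row $\{\delta_0\}_{N\in\N}$ is extreme.

\subsection{Convex Analysis}

A point of a convex set $C$ is \textit{extreme} if it is not a proper convex combination (equivalently, the midpoint) of two distinct points of $C$.
We write $\ex{C}$ for the set of such points.

A sequence of probability measures that satisfies \eqref{eqn:compatible} for $N\ge m$ extends uniquely to an element of $\vdist(\bK)$, by running \eqref{eqn:compatible} downwards.
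We identify the sequence with its extension.
In particular, $\{K_N(a,\cdot)\}_{N\ge a}$ defines the \textit{row} $\bK(a,\cdot)\in\vdist(\bK)$.
Point masses are extreme among probability measures, so the uniqueness also shows, for $\bmu\in\vdist(\bK)$, that
\begin{equation}\label{eqn:point-mass}
\text{if $\mu_N$ is a point mass for all large $N$, then $\bmu\in\ex{\vdist(\bK)}$.}
\end{equation}

\begin{example}\label{ex:clique}
We construct the random walk on the infinite clique \cite[Example~4.12]{Jaffe}.
Take independent unit-rate Poisson processes labelled $1,2,\ldots$.
Let $X_0\equiv0$, and for $N\ge1$ let $X_N$ list the labels of the arrivals of the first $N$ processes in order of time.
Then $X_N=P_N(X_{N+1})$, and $X_N$ is i.i.d.\ with the uniform law $U_N$ on $\iv1N$.
So $\bX$ is a VMC with $\pi_N=U_N$ for $N\ge1$, and with $\bnu=\bK(a,\cdot)=\bU:=\{U_N\}_{N\ge1}$ for all $a\ge1$.
Every state is infinitely-visited.

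The extremality of $\bU$ is derived in \cite[Example~3.14]{Jaffe} from theorems of Sternfeld, but it can be checked directly.
Suppose that $\bU=\frac12(\bmu+\bmu')$ in $\vdist(\bK)$, so that $\mu_M\le2U_M$ for $M\ge1$.
For $1\le b,c\le N\le M$, equation \eqref{eqn:compatible} and the uniformity of $\pi_N,\ldots,\pi_{M-1}$ give
\begin{equation*}
|\mu_N(b)-\mu_N(c)|=|\mu_M(b)-\mu_M(c)|\le 2/M.
\end{equation*}
Let $M\to\infty$.
Since also $\mu_N(0)=0$, we get $\bmu=\bU$.
Hence this VMC satisfies (i)--(iii).
\end{example}

\section{Staircase Markov Chains}\label{sec:SMC}

Let $m\in\N$, let $\bS=\{S_N\}_{N\ge m}$ be a process with $S_N\in\iv0N$, and put $\F_N:=\sigma(S_N,S_{N+1},\ldots)$.
We call $\bS$ a \textit{$\bK$-SMC} if
\begin{equation}\label{eqn:SMC}
\P(S_N=b\mid\F_{N+1})=\Pi_N(S_{N+1},b)\qquad\text{for all }N\ge m,\ b\in\iv0N.
\end{equation}
The marginals of a $\bK$-SMC satisfy \eqref{eqn:compatible}, so they form an element of $\vdist(\bK)$.
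They also determine its law, since \eqref{eqn:SMC} gives the law of $(S_m,\ldots,S_M)$ from that of $S_M$.

\begin{proposition}\label{prop:extreme}
Let $\bS$ be a $\bK$-SMC with marginals $\bmu$.
Then $\bigcap_N\F_N$ is trivial if and only if $\bmu\in\ex{\vdist(\bK)}$.
\end{proposition}

\begin{proof}
Suppose that $B\in\bigcap_N\F_N$ has $0<\P(B)<1$.
Since $B$ lies in every $\F_{N+1}$, equation \eqref{eqn:SMC} still holds under $\P(\,\cdot\mid B)$ and under $\P(\,\cdot\mid B^c)$.
The two conditional laws of $\bS$ differ, because $B\in\sigma(\bS)$.
Their sequences of marginals are therefore distinct points of $\vdist(\bK)$, and $\bmu$ is a proper convex combination of them.

Now suppose that $\bigcap_N\F_N$ is trivial and that $\bmu=\frac12(\blam+\blam')$ in $\vdist(\bK)$.
Fix $N\ge m$ and $b\in\iv0N$, and put $g_M(c):=(\Pi_{M-1}\cdots\Pi_N)(c,b)$ for $M>N$.
By \eqref{eqn:SMC} we have $g_M(S_M)=\P(S_N=b\mid\F_M)$, and this tends to $\mu_N(b)$ in $L^1$ by backwards martingale convergence.
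Since $\lambda_M\le2\mu_M$,
\begin{equation*}
|\lambda_N(b)-\mu_N(b)|=\Big|\sum_{c=0}^M\lambda_M(c)\big(g_M(c)-\mu_N(b)\big)\Big|\le2\,\E\big|g_M(S_M)-\mu_N(b)\big|\to0.
\end{equation*}
Thus $\blam=\bmu$, and $\bmu$ is extreme.
\end{proof}

\begin{example}\label{ex:deterministic}
Suppose that every $\pi_N$ is a point mass.
Then $S_N$ is almost surely a function of $S_M$ for every $M>N$, so it is almost surely equal to a tail-measurable variable.
For such $\bK$, a $\bK$-SMC with extreme marginals is almost surely constant.
\end{example}

\section{The Staircase Decomposition}\label{sec:decomp}

Let $S^0_N:=X_N(0)$.
For $1\le a\le N$ and $k\in\N$, let $\tau^{a,k}_N$ be the time of the $(k+1)$st visit of $X_N$ to $a$, and set
\begin{equation*}
S^{a,k}_N:=\begin{cases}X_N(\tau_N^{a,k}+1),&\text{if }V^a>k,\\ \partial,&\text{if }V^a\le k,\end{cases}
\end{equation*}
where $\partial$ is an extra symbol.
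The processes $\bS^0=\{S^0_N\}_{N\ge0}$ and $\bS^{a,k}=\{S^{a,k}_N\}_{N\ge a}$ are those of \cite{Jaffe}, except that a missing visit is marked there by $0$.
We use $\partial$ to tell a missing visit from a visit followed by absorption.

By \eqref{eqn:projective}, these variables can be read from any level $M\ge N$.
Namely, $S^0_N$ is the first entry of $X_M$ in $\iv0N$, and on $\{V^a>k\}$ the variable $S^{a,k}_N$ is the first such entry strictly after time $\tau^{a,k}_M$.
In both cases the value is $0$ if there is no such entry.

\begin{proposition}\label{prop:SMC}
The process $\bS^0$ is a $\bK$-SMC with marginals $\bnu$.
If $V^a>k$ almost surely, then $\bS^{a,k}$ is a $\bK$-SMC with marginals $\bK(a,\cdot)$.
\end{proposition}

\begin{proof}
The law of $S^0_N$ is $\nu_N$, and the law of $S^{a,k}_N$ is $K_N(a,\cdot)$ by the strong Markov property.
Let $\bS$ be either process, and let $N<M$ be levels at which it is defined.
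On $\{S_{N+1}\le N\}$ we have $S_N=S_{N+1}$.

Let $T$ be the first time at which $X_M$ lies in $\iv0{N+1}$, counting only times after $\tau^{a,k}_M$ in the second case.
Then $\{S_{N+1}=N+1\}=\{T<\infty,\,X_M(T)=N+1\}$.
On this event $S_{N+1},\ldots,S_M$ are determined by the path of $X_M$ up to time $T$, and $S_N$ is determined by the path from time $T$ on.
Given the event, the strong Markov property therefore makes $S_N$ independent of $(S_{N+1},\ldots,S_M)$, and the case $M=N+1$ identifies its conditional law as $\pi_N$.
So $\P(S_N=b\mid S_{N+1},\ldots,S_M)=\Pi_N(S_{N+1},b)$ for all $M>N$, which is \eqref{eqn:SMC}.
\end{proof}

For $A\ge1$, define the index set $J_A:=\{0\}\cup\{(a,k):1\le a\le A,\ k\in\N\}$.

\begin{proposition}\label{prop:independence}
If \textup{(iii)} holds, then for each $A\ge1$ the processes $\{S^i_N\}_{N\ge A}$, $i\in J_A$, are independent.
\end{proposition}

\begin{proof}
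Fix $M\ge A$.
It suffices to show that the vectors $Z^i:=(S^i_A,\ldots,S^i_M)$, $i\in J_A$, are independent.
By \eqref{eqn:iii}, either $Z^{a,k}$ is almost surely $(\partial,\ldots,\partial)$ and can be ignored, or $V^a>k$ almost surely.
Take distinct pairs $i_1,\ldots,i_n$ of the second kind, with $n\ge1$.
The stopping times $\tau_j:=\tau_M^{i_j}$ are almost surely finite and distinct.
Let $B_j$ be the event that $\tau_j$ is the largest of them; it is determined by the path of $X_M$ up to time $\tau_j$.

At time $\tau_j$ the chain $X_M$ is in $\iv0A$, hence in $\iv0N$ for every $N\ge A$.
So on $B_j$ all the entries that define $Z^0$ and $Z^{i_\ell}$, $\ell\ne j$, occur by time $\tau_j$.
The vector $Z^{i_j}$ depends only on the path after time $\tau_j$.
As $X_M(\tau_j)$ is non-random, $Z^{i_j}$ is independent of the path up to time $\tau_j$.
Hence, for real functions $f_0,\ldots,f_n$ with $\E f_j(Z^{i_j})=0$ for $j\ge1$,
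\begin{equation*}
\E\Big[f_0(Z^0)\prod_{\ell=1}^nf_\ell(Z^{i_\ell})\Big]
=\sum_{j=1}^n\E\Big[\mathbf 1_{B_j}f_0(Z^0)\prod_{\ell\ne j}f_\ell(Z^{i_\ell})\Big]\,\E f_j(Z^{i_j})=0.
\end{equation*}
For arbitrary $f_1,\ldots,f_n$, write each as its mean plus a centered function and expand the product.
Every term with a centered factor has expectation zero, which leaves $\E f_0(Z^0)\prod_\ell\E f_\ell(Z^{i_\ell})$.
\end{proof}

\begin{example}\label{ex:dependent}
The restriction to levels $N\ge A$ is needed.
In Example~\ref{ex:clique}, the events
\begin{equation*}
\{S^0_3=3,\ S^0_2=2\}\qquad\text{and}\qquad\{S^{3,0}_3=1\}
\end{equation*}
have probabilities $1/6$ and $1/3$.
They are disjoint, since on their intersection $X_3$ would begin with $3,1$, forcing $S^0_2=1$.
Thus $\bS^0$ and $\bS^{3,0}$ are dependent, contrary to \cite[Proposition~4.4]{Jaffe}.

The proof of that proposition uses \cite[Lemma~4.5]{Jaffe}, according to which independence of processes can be tested on one coordinate from each.
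This fails for the processes $(\xi,\eta,\eta,\ldots)$ and $(\xi\eta,\xi\eta,\ldots)$, where $\xi$ and $\eta$ are independent fair signs.
\end{example}

\section{The Zero-One Law}\label{sec:ZOL}

We first treat $\tail(\bX)$, without using Sections~\ref{sec:SMC} and~\ref{sec:decomp}.

\begin{theorem}\label{thm:tail}
Let $\bX$ be a VMC represented by $(\bnu,\bK)$.
Then $\tail(\bX)=\sigma(\bX)$, and this $\sigma$-algebra is trivial if and only if
\begin{enumerate}
\item[(i$'$)] $\nu_N$ is a point mass for every $N$, and
\item[(ii$'$)] $K_N(a,\cdot)$ is a point mass whenever $1\le a\le N$ and $\P(V^a>0)>0$.
\end{enumerate}
In that case \textup{(i)--(iii)} hold.
\end{theorem}

\begin{proof}
By \eqref{eqn:projective}, the paths $X_0,\ldots,X_{N-1}$ are measurable functions of $X_N$.
So $\sigma(X_N,X_{N+1},\ldots)=\sigma(\bX)$ for every $N$, and $\tail(\bX)=\sigma(\bX)$.
This is trivial exactly when every $X_N(t)$ is almost surely constant.
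By induction on time, a MC is almost surely equal to a fixed path if and only if its initial distribution and its rows at all states reached with positive probability are point masses.
These are the conditions (i$'$) and (ii$'$).
When they hold, \eqref{eqn:point-mass} gives (i) and (ii), and \eqref{eqn:iii} gives (iii).
\end{proof}

\begin{remark}
If \eqref{eqn:projective} is only required almost surely, then $X_N=\lim_MP_N(X_M)$ almost surely.
So $\tail(\bX)=\sigma(\bX)$ up to null sets, and the criterion is the same.
\end{remark}

We turn to the local tail.
For $i=0$ or $i=(a,k)$, let $\F^i_N$ be generated by those $S^i_M$ with $M\ge N$ that are defined, and put
\begin{equation*}
\tail^i:=\bigcap_{N\in\N}\F^i_N,\qquad \F_{A,N}:=\bigvee_{i\in J_A}\F^i_N.
\end{equation*}
A path can be rebuilt step by step from its initial state and the successors of its visits.
Hence $\bigvee_A\F_{A,N}=\sigma(X_N,X_{N+1},\ldots)$, and $\tail(\bX)=\bigcap_N\bigvee_A\F_{A,N}$ as claimed in the introduction.
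Recall from \eqref{eqn:local} that $\ltail(\bX)=\bigvee_A\bigcap_N\F_{A,N}$.

\begin{theorem}\label{thm:local}
For a VMC $\bX$ represented by $(\bnu,\bK)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\ltail(\bX)$ is trivial,
\item[(b)] $\tail^0$ and all the $\tail^{a,k}$ are trivial,
\item[(c)] conditions \textup{(i)--(iii)} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
The event $\{V^a>k\}$ equals $\{S^{a,k}_N\ne\partial\}$ for every $N\ge a$, so it lies in $\tail^{a,k}$.
Thus (b) implies (iii) by \eqref{eqn:iii}, and we may assume (iii) in comparing (b) with (c).
If the constant $V^a$ is at most $k$, then $\tail^{a,k}$ is trivial.
If it exceeds $k$, then Propositions~\ref{prop:extreme} and~\ref{prop:SMC} show that $\tail^{a,k}$ is trivial exactly when $\bK(a,\cdot)$ is extreme.
Likewise, $\tail^0$ is trivial exactly when $\bnu$ is extreme.
So (b) and (c) are equivalent.

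Each $\tail^i$ is contained in $\ltail(\bX)$, so (a) implies (b).
Conversely, assume (b), and hence (iii).
Fix $A\ge1$, and let $B=\bigcap_{i\in F}B_i$ with $F\subseteq J_A$ finite and $B_i\in\F^i_A$.
By Proposition~\ref{prop:independence} the $\sigma$-algebras $\F^i_A$, $i\in J_A$, are independent.
So for $N\ge A$,
\begin{equation*}
\P(B\mid\F_{A,N})=\prod_{i\in F}\P(B_i\mid\F^i_N).
\end{equation*}
As $N\to\infty$, backwards martingale convergence and (b) turn this identity into $\P(B\mid\bigcap_N\F_{A,N})=\prod_{i\in F}\P(B_i)=\P(B)$.
The events $B$ form a $\pi$-system generating $\F_{A,A}$.
Thus $\bigcap_N\F_{A,N}$ is independent of $\F_{A,A}$, hence of itself, and so it is trivial.
A join of trivial $\sigma$-algebras is trivial, which gives (a).
\end{proof}

Call $\bK$ \textit{irreducible} if $\iv1N$ is a closed communicating class of $K_N$ for every $N\ge1$.
The next result is the corrected form of \cite[Theorems~A and~5.4]{Jaffe}.
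It excludes $\bnu=\{\delta_0\}_{N\in\N}$, for which $\bX$ is constant whatever $\bK$ may be.

\begin{corollary}
Let $\bK$ be irreducible and $\bnu\ne\{\delta_0\}_{N\in\N}$.
Then $\ltail(\bX)$ is trivial if and only if $\bnu$ and all the rows $\bK(a,\cdot)$, $a\ge1$, lie in $\ex{\vdist(\bK)}$.
\end{corollary}

\begin{proof}
Let $N\ge1$.
On $\{X_N(0)\ne0\}$, the chain $X_N$ almost surely visits every state of $\iv1N$ infinitely often, and off this event it visits none of them.
So these events all agree almost surely with $\{V^1=\infty\}$, and hence with their limit superior, which lies in $\tail^0$.
Their common probability is positive by the assumption on $\bnu$.
Either side of the asserted equivalence makes $\tail^0$ trivial, so that this probability is $1$ and every state is infinitely-visited.
Now apply Theorem~\ref{thm:local}.
\end{proof}

\begin{example}\label{ex:counter}
The VMC of Example~\ref{ex:clique} is irreducible and satisfies (i)--(iii), so $\ltail(\bX)$ is trivial.
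But for every $N\ge2$ we have
\begin{equation*}
\{X_2(0)=1\}=\{X_N\text{ visits $1$ before it visits $2$}\}.
\end{equation*}
This event therefore lies in $\tail(\bX)$, and it has probability $1/2$.
This disproves the ``if'' direction of \cite[Theorems~A, 5.3, and~5.4]{Jaffe}.
\end{example}

\begin{example}
Suppose that every $\pi_N$ is a point mass, and that (i)--(iii) hold.
By Proposition~\ref{prop:SMC} and Example~\ref{ex:deterministic}, all the processes $\bS^i$ are almost surely constant, and hence so is $\bX$.
For this class of VTMs, the original statement \cite[Theorem~5.3]{Jaffe} is therefore correct.
\end{example}

\end{document}
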